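\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_2}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Genus 2 Fibrations with Finite Vertical Homology\\ and Surfaces with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:S\to B$ be a relatively minimal genus 2 fibration, and suppose that the abelianized kernel of $\pi_1(S)\to\pi_1(B)$ has finite order $N$. We prove that
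$K_f^2\ge (7-6/\sqrt N)\chi_f$, with no restriction on the singular fibres. Equality is attained for every square $N>1$. Over a rational or elliptic base it follows that $N\le 36$, which is best possible.

We then apply this to surfaces with $p_g=q=1$ and a genus 2 Albanese fibration. The largest finite values of $N$ for $K^2=4,5,6$ are $4,9,36$. For $K^2=4,5$ we also construct components of the moduli space of the expected dimension, distinguished by $N$.
\end{abstract}

\section{Introduction}
A minimal surface of general type with $p_g=q=1$ and Albanese fibres of genus 2 has $2\le K^2\le 6$, by Xiao \cite{Xiao85}. Write $\mathcal M_{1,1}^{K^2,2}$ for the moduli space of these surfaces. Its expected dimension is $11-2K^2$ (see \cite{Pig09}). The classification is complete for $K^2\le3$ (see \cite{CP06} and the references there). Pignatelli \cite{Pig09} described eight components of $\mathcal M_{1,1}^{4,2}$, of dimensions 4 and 5. Ling \cite{Ling} proved that the bidouble covers of Catanese \cite{Cat98} form a 3-dimensional connected component of $\mathcal M_{1,1}^{5,2}$. He also showed that the number of summands of $f_*\omega_S^{\otimes2}$ can change under deformation.

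In this paper we study the first invariant that does separate components, the fundamental group. We do so for an arbitrary relatively minimal genus 2 fibration $f:S\to B$. Such a fibration has no multiple fibres, so the kernel of $\pi_1(S)\to\pi_1(B)$ is the image of the fundamental group of a smooth fibre. We call the abelianization $H_f$ of this kernel the \emph{vertical homology group}. If $B=\PP^1$, then $H_f=H_1(S,\Z)$.

Xiao \cite{Xiao87} proved that $|H_f|\le2$ when $K_f^2<4\chi_f$. Beyond that range topology gives no bound: the Lefschetz fibrations of Ozbagci--Stipsicz \cite{OS} have slope 4 and unbounded torsion. Our main result covers all slopes.

\begin{theorem}\label{main}
Let $f:S\to B$ be a relatively minimal genus 2 fibration such that $H_f$ has finite order $N$. Then
$$K_f^2\ \ge\ \Big(7-\frac{6}{\sqrt N}\Big)\chi_f .$$
If equality holds, then $N=d^2$, $H_f\cong(\Z/d)^2$, and the Jacobian of the general fibre contains an elliptic curve of degree $d$. Equality is attained for every $d\ge2$.
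\end{theorem}

\begin{theorem}\label{36}
If moreover $B$ is rational or elliptic, then $N\le36$. The value $36$ is attained, and it forces $B$ to be elliptic, $K_S^2=6\chi(\cO_S)$ and $H_f\cong(\Z/6)^2$.

Every regular surface with a pencil of curves of genus 2 satisfies
$$|H_1(S,\Z)|\le 36\Big(\frac{p_g+2}{p_g+4}\Big)^2,$$
and equality is attained for $p_g=0,2,8$.
\end{theorem}

\begin{theorem}\label{pg1}
Consider minimal surfaces of general type with $p_g=q=1$ whose Albanese fibration $f$ has genus 2.
\begin{enumerate}
\item[(i)] $H_f$ is finite if and only if $f_*\omega_S$ is indecomposable. Its order $N$ is then at most $1,2,4,9,36$ for $K^2=2,3,4,5,6$ respectively. The last three bounds are attained.
\item[(ii)] For $K^2=4$ the values $N=1,2,3$, and for $K^2=5$ the values $N=1,2,3,4,5,7$, occur on irreducible components of the moduli space of dimension $11-2K^2$.
\item[(iii)] On the component studied in \cite{Ling}, $H_f\cong(\Z/2)^3$.
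\end{enumerate}
In particular $\mathcal M_{1,1}^{5,2}$ has at least eight connected components.
\end{theorem}

We do not know whether $N=6$ occurs for $K^2=5$. For $B=\PP^1$ we only show that the largest finite value of $N$ lies between $25$ and $35$.

The proof of Theorem \ref{main} runs as follows. The characters of $H_f$ give $N$ torsion sections of the relative Jacobian. We estimate the degree of the bundle of theta functions of large order $k$ in two ways. Their behaviour at the singular fibres gives a lower bound $(7\chi_f-K_f^2)k^3/12$, up to lower order terms. Their Taylor expansions along the $N$ sections give an upper bound $\chi_fk^3/(2\sqrt N)$. The constant in the upper bound comes from a weighted Seshadri constant, whose weights are the Harder--Narasimhan slopes of $f_*\omega_{S/B}$.

The existence of some bound in Theorem \ref{36} also follows from the recent uniform boundedness theorem for torsion over function fields of Looper--Yap \cite{LY} (see also Gao--Gu \cite{GG}). The point here is its exact value. The sharp inequality closest to Theorem \ref{main} is Hulek's description, based on work of Weissauer, of nef divisors on moduli spaces of abelian surfaces with full level structure \cite{Hul}. After an isogeny it covers semistable fibrations for which the characters of $H_f$ form a Lagrangian $(\Z/d)^2$ in the $d$-torsion of the Jacobian.

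Our argument is an instance of the slope method of Bost \cite{Bost}, combined with the key formula of Moret-Bailly \cite{MB}. Section 4 adapts the differentiation argument for Seshadri constants (cf.\ \cite{Bau}) and a convexity estimate of the kind used by Abban--Zhuang \cite{AZ}. The examples rest on the gluing of Frey--Kani \cite{FK} and Xiao \cite{Xiao85}, and the one with $p_g=0$ is Xiao's. In Section 6 we degenerate the base to a nodal curve, as Engel--Greer--Ward \cite{EGW} did for elliptic surfaces.

\vspace{2ex}
\noindent\textbf{Notation and conventions.}
The ground field is $\C$. By $f:S\to B$ we mean a relatively minimal genus 2 fibration of a smooth projective surface, with general fibre $F$ and base of genus $b$. We put
$$V:=f_*\omega_{S/B},\qquad \lambda:=\det V,\qquad \chi_f:=\deg V,\qquad K_f^2:=K_{S/B}^2 .$$
A connected finite \'etale base change preserves $H_f$ and multiplies $\chi_f$ and $K_f^2$ by its degree. The symbol $\equiv$ denotes numerical equivalence.

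The degree of an elliptic subgroup $E$ of a principally polarized abelian surface $(J,\Theta)$ is $d=\Theta\cdot E$. The complementary elliptic subgroup $E^\perp$ also has degree $d$, and $E+E^\perp\equiv d\Theta$, $E\cap E^\perp=E[d]$.

\section{Torsion sections of the Jacobian}
In this section we recall the local structure of genus 2 fibrations and translate the hypothesis on $H_f$ into one on the Jacobian.

Let $X\to B$ be the relative canonical model. Locally on $B$ it is defined in $\PP(1,1,2,3)$ by
\begin{equation}\label{model}
Q(x_0,x_1)=c\,y,\qquad z^2=y^3+a_2y^2+a_4y+a_6 .
\end{equation}
Here $Q$ and $a_i$ are forms in $x_0,x_1$ of degrees $2$ and $i$, and $(Q,c)\ne(0,0)$ on every fibre (see \cite{CP06} Section 4; near a 2-connected fibre take $Q=0$, $c=1$). The functions $c$ define an effective divisor $\tau$ on $B$ of degree $K_f^2-2\chi_f$.

Let $T$ be the smooth variety of all coefficients $(Q,c,a_2,a_4,a_6)$ with $(Q,c)\neq(0,0)$. Over $T$, (\ref{model}) is a flat family of Gorenstein curves of genus 2 with $h^0(\cO)=1$. The singular members form two prime divisors. The first, $\delta_0$, is the closure of the locus in $\{c\ne0\}$ where the branch sextic has a multiple root. The second is $\delta_1=\{c=0\}$. The general member of $\delta_0$ (resp.\ $\delta_1$) has a single node, which is non-separating (resp.\ separating), and the local equation of the divisor is its smoothing parameter.

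Igusa's form $\chi_{10}$ is a section of $\lambda^{10}$ with divisor $\delta_0+2\delta_1$ on the stack $\Mbar$ (see \cite{Mum}). The unstable curves have codimension at least 2 in $T$, so the same holds on $T$. Hence the local pull-backs of $\delta_0$ glue to an effective divisor $\Delta=\operatorname{div}(\chi_{10})-2\tau$ on $B$, and
\begin{equation}\label{n}
n:=\deg\Delta=14\chi_f-2K_f^2 .
\end{equation}
The inequality of Theorem \ref{main} says that $n\sqrt N\le12\chi_f$.

We shall also use Xiao's bound \cite{Xiao85}:
\begin{equation}\label{xiao}
K_f^2\le6\chi_f+2(b-1)\qquad\text{if } q(S)=b .
\end{equation}
It follows from $h^{1,1}(S)\ge2+\deg\tau$, which holds because the fibre over $p$ has at least $1+\operatorname{ord}_p\tau$ components. Note that $q(S)-b=h^0(V^\vee)$, which vanishes if $V$ is ample.

\vspace{1ex}
We shall work under the following condition.

\vspace{1ex}
\noindent$(\star)$\quad $V$ is ample, and $G\subset\Pic(S)$ is a subgroup of finite order $N$ whose restriction to $F$ is injective.

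\begin{lemma}\label{reduction}
(i) If $H_f$ is finite, then $V$ is ample.

(ii) If $V$ is ample and $m\ge1$, then after a finite \'etale base change $(\star)$ holds with $G\cong H_f/mH_f$.
\end{lemma}
\begin{proof}
(i) If $\chi_f=0$, then $f$ is locally trivial and $H_f=\Z^4$. So $\chi_f>0$. If $V$ is not ample, it has a flat summand of rank one by Fujita's decomposition, and such a summand is torsion (see \cite{CD}). After an \'etale base change we get $q(S)>b$. But the kernel of $H_1(S,\Q)\to H_1(B,\Q)$ is a quotient of $H_f\otimes\Q=0$, a contradiction.

(ii) The group $H'=H_f/mH_f$ is finite, and $\pi_1(S)$ maps onto an extension of $\pi_1(B)$ by $H'$. If $b\ge1$, a first \'etale cover makes this extension central. A second one, of degree $|H'|$, kills its class in $H^2(\pi_1(B),H')\cong H'$. Thus we may assume that $\pi_1(F)\twoheadrightarrow H'$ extends to $\pi_1(S)$. Take for $G$ the flat line bundles given by the characters of $H'$.
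\end{proof}

Let $\cP_T\to T$ be the identity component of the relative Picard functor of (\ref{model}). It is a smooth algebraic group space with connected 2-dimensional fibres (\cite{BLR} Sections 8.3, 8.4). Define $\cP\to B$ in the same way from $X$. Locally it is a pull-back of $\cP_T$, and the conormal bundle of its zero section is $V$. Let $(J,\Theta)$ be its geometric generic fibre, and put $\Bbbk=\C(B)$.

Assume $(\star)$. The elements of $G$ are flat line bundles, so they descend to $X$. The first homology group of any fibre of $X$ is free, so flat line bundles on it lie in $\Pic^0$. Thus $G$ is a group of sections of $\cP$, and in particular a group of $N$ points of $J$ defined over $\Bbbk$.

\begin{lemma}\label{elliptic}
Assume $(\star)$, and let $E\subset J$ be an elliptic subgroup of degree $d$.

(i) If $E$ is defined over $\Bbbk$, then $G\subset E$.

(ii) In any case $|G\cap E|\le d^2$, with equality only if $G\cap E=E[d]$.
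\end{lemma}
\begin{proof}
(i) Let $\cE\to B$ be the minimal elliptic surface with generic fibre $J/E$ and zero section $O$. If $\chi(\cO_\cE)=0$, then $\cE$ becomes a product after an \'etale base change. Then $J$ acquires a constant factor and $q(S)>b$, contradicting the ampleness of $V$. So $\chi(\cO_\cE)>0$.

By the N\'eron mapping property, $\cP$ maps to the identity component of the N\'eron model of $J/E$. A nonzero section $P$ of this identity component has height $2\chi(\cO_\cE)+2P\cdot O>0$ (see \cite{Shi}), so it is not torsion. Hence $G$ maps to zero in $J/E$.

(ii) There is an elliptic subgroup $E'\ne E$ of degree $d$ containing $G\cap E$. Indeed, if $E$ is defined over $\Bbbk$, take $E^\perp$ and use (i). Otherwise take a Galois conjugate of $E$. The Hodge index theorem for $E+E'$ gives $|G\cap E|\le E\cdot E'\le d^2$. In case of equality $E+E'\equiv d\Theta$, so $E'=E^\perp$ and $G\cap E=E[d]$.
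\end{proof}

\section{A lower bound for the degree of the theta bundles}
For a family $\mathcal U$ of line bundles of degree zero on our curves, put
$$\cT=(\det R\Gamma\,\mathcal U)^{-1}\otimes(\det R\Gamma\,\mathcal U^{-1})^{-1}\otimes(\det R\Gamma\,\cO)^{2}.$$
This is unchanged when $\mathcal U$ is twisted by a line bundle from the base. So it defines a line bundle $\cT$ on $\cP_T$ and on $\cP$, trivialized along the zero section. On the Jacobian of a smooth fibre it is $\cO(2\Theta)$, with $\Theta$ symmetric. By Riemann--Roch it has degree zero on every section $P\in G$.

For even $k>0$, let $W_k$ be the direct image of $\cT^{k/2}$ under $\cP\to B$. It embeds in a bundle of jets along the zero section, so it is a vector bundle. Its rank is $r=k^2$.

\begin{pro}\label{lower}
$\displaystyle \deg W_k\ \ge\ \frac{k(k^2+2)}{24}\,n-\frac{k^2}{2}\,\chi_f .$
\end{pro}
\begin{proof}
We first work over $T$, where only one-nodal curves need to be examined. For a smooth curve with period matrix $\Omega$, the series
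$$\theta_m(z)=\sum_{l\in m+k\Z^2}\exp\big(\pi i\,{}^tl\Omega l/k+2\pi i\,{}^tlz\big),\qquad m\in(\Z/k)^2,$$
form a basis of sections of $\cT^{k/2}$. By the theta transformation formula (\cite{Igu} Chapter II; cf.\ \cite{MB}), the expression
$$\xi=\Big(\bigwedge_m\theta_m\Big)\otimes(dz_1\wedge dz_2)^{r/2}$$
is independent of the symplectic basis up to a root of unity of bounded order. Fix a multiple $e$ of 24 such that $\xi^e$ is well defined.

Replace $\bigwedge\theta_m$ by the determinant $\det(\theta_m(z^{(j)}))$, in $r$ points $z^{(1)},\dots,z^{(r)}$ of the Jacobian. Then $\xi^e$ becomes a section $\Xi$ of
$$\big(\cT^{k/2}\boxtimes\dots\boxtimes\cT^{k/2}\big)^{e}\otimes\lambda^{er/2}$$
on the $r$-fold fibre product $\cP_T^r$, defined over $T\setminus(\delta_0\cup\delta_1)$.

At a general point of $\delta_1$ the Jacobian is an abelian surface and $\Omega$ is holomorphic. So $\Xi$ is regular there.

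At a general point of $\delta_0$ we may assume that $u=\exp(2\pi i\Omega_{11})$ is a local equation of $\delta_0$, and that $\Omega_{12},\Omega_{22}$ are holomorphic. Near this point $\cT$ is still the bundle defined by the usual factor of automorphy. Indeed, both bundles extend to the compactified Jacobian, which has smooth total space and irreducible fibres, and they agree on the smooth fibres and along the zero section. Choose $m_1$ with $-k/2<m_1\le k/2$. The series shows that $u^{-m_1^2/2k}\theta_m$ is holomorphic at $u=0$. Hence $\Xi$ is divisible by $u^{ew}$, where
$$w=k\sum_{-k/2<j\le k/2}\frac{j^2}{2k}=\frac{k(k^2+2)}{24}.$$
The remaining points lie over a subset of codimension at least 2 in $T$, and $\cP_T^r$ is smooth over $T$. By Hartogs' theorem, $\Xi$ extends to all of $\cP_T^r$ and is everywhere divisible by the $ew$-th power of an equation of $\delta_0$.

Now pull back to $B$. Let $s_1,\dots,s_r$ be a local basis of $W_k$ at $p\in B$. The $s_i$ remain linearly independent on the fibre $\cP_p$, since a section vanishing on $\cP_p$ is divisible by a local parameter. So $\det(s_i(z^{(j)}))$ is not identically zero on $\cP_p^r$. Write $\xi^e=(s_1\wedge\dots\wedge s_r)^e\otimes\varphi$ near $p$. Then $\Xi=\det(s_i(z^{(j)}))^e\otimes\varphi$, so $\varphi$ is a holomorphic section of $\lambda^{er/2}(-ew\Delta)$. Thus $(\det W_k)^e\otimes\lambda^{er/2}(-ew\Delta)$ has a nonzero global section, and its degree is nonnegative.
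\end{proof}

\section{An upper bound, and the slope inequality}
In this section we assume $(\star)$ and expand the theta functions along $G$.

Let $\mu_1\ge\mu_2>0$ be the Harder--Narasimhan slopes of $V$, so $\mu_1+\mu_2=\chi_f$. The exponential map identifies the completion of $\cO_\cP$ along the zero section with $\prod_j\Sym^jV$. By translation the same holds along every $P\in G$. Let $z_1,z_2$ be a local basis of $V$, with $z_1$ generating the destabilizing subbundle if $\mu_1>\mu_2$. Give $z_i$ the weight $\mu_i$, and let $v_P$ be the resulting weighted order of vanishing at $P$. Put
$$\mathcal F_k^t=\{s\in H^0(J,k\Theta):\ v_P(s)\ge t\ \text{ for all }P\in G\},\qquad
\sigma_k=\int_0^\infty\dim\mathcal F^t_k\,dt .$$

\begin{lemma}\label{upper}
$\deg W_k\le\sigma_k$.
\end{lemma}
\begin{proof}
The weight filtration of $\prod\Sym^jV$ is globally defined on $B$, and its graded piece of weight $t$ is semistable of slope $t$. Indeed, it is a symmetric power of $V$ if $V$ is semistable, and a sum of line bundles of degree $t$ otherwise. Filter $W_k$ by $\min_Pv_P$. Since $\cT$ has degree zero on each $P$, the graded piece of $W_k$ of weight $t$ embeds in a semistable bundle of slope $t$. So its degree is at most $t$ times its rank. The sum of these products is $\sigma_k$.
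\end{proof}

Let $A=J/G$, and let $L$ be a $\Q$-divisor class on $A$ which pulls back to $\Theta$. Then $L^2=2/N$. The coordinates $z_1,z_2$ define a weighted order $v$ at the origin of $A$. Let $\pi:Y\to A$ be the corresponding weighted blow-up. Let $Z$ be the rational multiple of the exceptional curve for which $\pi^*D=\widetilde D+v(D)Z$. Then
$$Z^2=-\frac1{\mu_1\mu_2},\qquad \widetilde D\cdot Z=\frac{v(D)}{\mu_1\mu_2}.$$
For an irreducible curve $D$ through the origin, put $\varepsilon(D)=\mu_1\mu_2(L\cdot D)/v(D)$. The class $\pi^*L-tZ$ is nef exactly for $0\le t\le\varepsilon:=\inf_D\varepsilon(D)$. We shall compare $\varepsilon$ with
$$t_0:=\sqrt{\mu_1\mu_2/N}.$$

\begin{lemma}\label{seshadri}
If $D$ is not an elliptic curve, then $\varepsilon(D)^2\ge\frac65t_0^2$.
\end{lemma}
\begin{proof}
Write $v=v(D)$. Since $(L\cdot D)^2\ge2D^2/N$, it suffices to show that $\mu_1\mu_2D^2\ge\frac35v^2$.

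Let $g$ be a local equation of $D$. The invariant vector field $\partial/\partial z_2$ is not everywhere tangent to $D$. So $\partial g/\partial z_2$ defines a nonzero global section of $\cO_D(D)$. As $v(\partial g/\partial z_2)\ge v-\mu_2$, the local intersection number at the origin gives
$$\mu_1\mu_2D^2\ge v(v-\mu_2).$$
This settles the case $v\ge\frac52\mu_2$.

Suppose $v<\frac52\mu_2$. The curve $D$ has geometric genus at least 2. If it is singular at the origin, then $D^2\ge4$, so $\mu_1\mu_2D^2\ge4\mu_2^2>\frac{16}{25}v^2$. Otherwise $v\le\mu_1$ and $D^2\ge2$, so $\mu_1\mu_2D^2\ge2v\mu_2>\frac45v^2$.
\end{proof}

\begin{lemma}\label{barycentre}
If $\varepsilon\ge t_0$, then $\limsup\sigma_k/k^3\le t_0$, with equality only if $\varepsilon=t_0$.
\end{lemma}
\begin{proof}
The weighted blow-up of $J$ along $G$ is an \'etale cover of $Y$ of degree $N$. Hence
$$\limsup\frac{\sigma_k}{k^3}\le\frac N2\int_0^\infty\vol(\pi^*L-tZ)\,dt .$$
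We can write $\frac N2\vol(\pi^*L-tZ)=\int_t^\infty h(x)\,dx$, where $h\ge0$ is concave on its support, an interval. Indeed, up to scale $h$ is the length of the vertical slices of the Okounkov body for a flag starting with the exceptional curve, on a resolution of $Y$ (\cite{LM} Section 6.2). So the right hand side above is $\int xh(x)\,dx$.

We have $\int h=1$. For $t\le\varepsilon$ the volume is $2/N-t^2/(\mu_1\mu_2)$. Thus $h(x)=x/t_0^2$ on $[0,\varepsilon]$, and $\varepsilon\le\sqrt2\,t_0$.

Let $h_0$ agree with $h$ on $[0,\varepsilon]$ and then decrease linearly to zero at $2t_0^2/\varepsilon$, so that $\int h_0=1$. By concavity, $h-h_0$ is first nonnegative and then nonpositive. Therefore
$$\int xh(x)\,dx\le\int xh_0(x)\,dx=\frac13\Big(\varepsilon+\frac{2t_0^2}{\varepsilon}\Big).$$
The last expression equals $t_0$ at $\varepsilon=t_0$ and is strictly decreasing on $[t_0,\sqrt2\,t_0]$.
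\end{proof}

\begin{pro}\label{key}
Under condition $(\star)$ we have $n\sqrt N\le12\chi_f$. If equality holds, then $G=E[d]$ for an elliptic subgroup $E\subset J$ of degree $d$.
\end{pro}
\begin{proof}
Put $\sigma=\limsup\sigma_k/k^3$. Proposition \ref{lower} and Lemma \ref{upper} give $n\le24\sigma$. So it suffices to show that
\begin{equation}\label{goal}
\sigma\le\frac{\mu_1+\mu_2}{2\sqrt N},
\end{equation}
with equality only in the stated case.

Let $D\subset A$ be the image of an elliptic subgroup $E\subset J$ of degree $d$. By Lemma \ref{elliptic}, $|G\cap E|\le\min(d^2,N)\le d\sqrt N$. Hence
\begin{equation}\label{LD}
L\cdot D=\frac d{|G\cap E|}\ge\frac1{\sqrt N},\qquad\text{with equality only if }G=E[d].
\end{equation}
The equation of $E$ is linear in $z_1,z_2$. Call $E$ \emph{special} if $\mu_1>\mu_2$ and this equation is $z_1=0$.

If $E$ is not special, then $v(D)=\mu_2$, so $\varepsilon(D)=\mu_1L\cdot D\ge t_0$. If $E$ is special, then its Lie algebra, and hence $E$ itself, is defined over $\Bbbk$. In this case $G\subset E$, $N\le d^2$ and $\varepsilon(D)=\mu_2d/N$.

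\emph{Case 1: $\varepsilon\ge t_0$.} Lemma \ref{barycentre} gives $\sigma\le t_0$, and (\ref{goal}) follows. Equality requires $\mu_1=\mu_2$ and $\varepsilon=t_0$. The values of $\varepsilon(D)$ on elliptic curves form a discrete set. So by Lemma \ref{seshadri} some elliptic curve has $\varepsilon(D)=t_0$, and (\ref{LD}) gives $G=E[d]$.

\emph{Case 2: $\varepsilon<t_0$.} By Lemma \ref{seshadri} and the above, there is a special $E$ for which $\rho:=d/\sqrt N$ satisfies $1\le\rho<\sqrt{\mu_1/\mu_2}$. Filter $\mathcal F_k^t$ by the order $i$ of vanishing along $E$. Since $(k\Theta-iE)\cdot E^\perp\ge0$, we have $i\le k/d$. The leading coefficient along $E$ is a section of a line bundle of degree $kd$. It vanishes to order at least $(t-i\mu_1)/\mu_2$ at each of the $N$ points of $G$. Applying Riemann--Roch on $E$ and integrating in $t$, we get
$$\sigma_k\le\sum_{0\le i\le k/d}\Big(kd\cdot i\mu_1+\frac{\mu_2k^2d^2}{2N}\Big)+O(k^2)
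=\frac{k^3}{2\sqrt N}\Big(\frac{\mu_1}\rho+\mu_2\rho\Big)+O(k^2).$$
Finally,
$$\mu_1+\mu_2-\frac{\mu_1}\rho-\mu_2\rho=(\rho-1)\Big(\frac{\mu_1}\rho-\mu_2\Big)\ge0,$$
and the second factor is positive. This proves (\ref{goal}). Equality forces $N=d^2$, and then $G=E[d]$ by Lemma \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems \ref{main}, \ref{36} and \ref{pg1}(i)]
Suppose $|H_f|=N$. By Lemma \ref{reduction} we may assume $(\star)$ with $G\cong H_f$. Proposition \ref{key} and (\ref{n}) give the inequality of Theorem \ref{main} and the consequences of equality.

Combining this inequality with (\ref{xiao}), we obtain
$$\Big(1-\frac6{\sqrt N}\Big)\chi_f\le2(b-1).$$
If $b\le1$, this gives $N\le36$. If $N=36$, then $b=1$ and equality holds in Theorem \ref{main}. A pencil on a regular surface gives, after birational modification, a fibration with $b=0$, $H_f=H_1(S,\Z)$ and $\chi_f=p_g+2$. Hence $\sqrt N\le6(p_g+2)/(p_g+4)$.

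Now let $p_g=q=1$. Then $V$ is a nef bundle of rank 2 and degree 1 on an elliptic curve, so it is ample if and only if it is indecomposable. If $H_f$ is finite, then $V$ is ample by Lemma \ref{reduction}. Conversely, if $V$ is ample, then $n\ge2$ by (\ref{xiao}). Proposition \ref{key} then bounds $|H_f/mH_f|$ independently of $m$, so $H_f$ is finite. Theorem \ref{main} now reads $N\le36/(7-K^2)^2$.
\end{proof}

\section{The bounds are attained}
In this section we complete the proofs of Theorems \ref{main}, \ref{36} and \ref{pg1}(i), (iii).

\begin{lemma}\label{vanishing}
If $f$ is semistable, then $H_f$ is the quotient of $H_1(F,\Z)$ by the vanishing cycles, taken along all paths.
\end{lemma}
\begin{proof}
Let $\widetilde S\to\widetilde B$ be the pull-back to the universal cover of $B$, so that $H_f=H_1(\widetilde S,\Z)$. The Leray sequence reads
$$0\to H^1(\widetilde S,\C^*)\to H^0(\widetilde B,R^1f_*\C^*)\to H^2(\widetilde B,\C^*)\to H^2(\widetilde S,\C^*).$$
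The second group consists of the characters of $H_1(F,\Z)$ which kill all vanishing cycles. So we need the last map to be injective. This is clear for $b\ge1$. For $b=0$ it holds because $F$ is indivisible in $H^2(S,\Z)$ modulo torsion: if $F=mF_0$, then $K_SF_0+F_0^2=2/m$ is even.
\end{proof}

The Torelli map identifies the stack of genus 2 curves of compact type with that of principally polarized abelian surfaces. Near a stable curve with exactly one non-separating node, $\exp(2\pi i\Omega_{11}),\Omega_{12},\Omega_{22}$ are local coordinates on $\Mbar$ (cf.\ \cite{Nam}).

\begin{lemma}\label{glue}
Let $d\ge2$. Let $\cE_1,\cE_2\to B$ be semistable elliptic surfaces with section, whose singular fibres lie over disjoint sets. Put $\chi_i=\chi(\cO_{\cE_i})$ and assume $\chi_1+\chi_2>0$. Suppose that the local systems $\cE_i[d]$ extend to $B$, and that $\psi:\cE_1[d]\to\cE_2[d]$ is an isomorphism inverting the Weil pairing.

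Then $(\cE_1\times_B\cE_2)/\mathrm{graph}(\psi)$ is generically the Jacobian of a semistable genus 2 fibration with
$$\chi_f=\chi_1+\chi_2,\qquad K_f^2=(7-6/d)\chi_f .$$
Its vanishing cycles span the sum of the lattices $H_1(\cE_{i,t},\Z)$ over those $i$ with $\chi_i>0$. In particular $H_f\cong(\Z/d)^2$ if $\chi_1,\chi_2>0$.
\end{lemma}
\begin{proof}
Where both $\cE_i$ are smooth, the quotient is principally polarized and contains them as complementary subgroups of degree $d$ (see \cite{FK}). Its Hodge bundle is the sum of those of the $\cE_i$, of total degree $\chi_1+\chi_2$.

Consider a fibre of type $I_m$ of some $\cE_i$, with vanishing cycle $\gamma$. The class $\gamma$ stays primitive in the quotient, where the intersection form restricts to $d$ times that of $\cE_i$. So the monodromy is $x\mapsto x+\frac md\langle x,\gamma\rangle\gamma$. Hence the family of curves has stable reduction, and $n=\sum m/d=12(\chi_1+\chi_2)/d$. A family of products of elliptic curves would have $n=12(\chi_1+\chi_2)$, so the general curve is smooth. Now (\ref{n}) gives $K_f^2$.

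If $\chi_i>0$, the vanishing cycles of $\cE_i$ span the homology of its fibre. Otherwise an \'etale base change would produce a nonzero torsion section of the identity component, which is impossible as in Lemma \ref{elliptic}. The last assertion follows from Lemma \ref{vanishing}.
\end{proof}

For $d\ge3$, let $\cE(d)\to X(d)$ be the universal elliptic curve of level $d$. Let $B$ be a general very ample curve in $X(d)\times X(d)$, and pull back $\cE(d)$ by the two projections. Lemma \ref{glue} gives equality in Theorem \ref{main} with $N=d^2$.

For $d=3,4,5$ we have $X(d)=\PP^1$ and $\chi(\cO_{\cE(d)})=1,2,5$. Taking $B$ of bidegree $(1,1)$, we get regular surfaces with $p_g=0,2,8$ and $|H_1(S,\Z)|=9,16,25$. They attain the second bound of Theorem \ref{36}. The next proposition supplies the remaining extremal examples.

\begin{pro}\label{extremal}
For $d=2,3,6$ there is a minimal surface of general type with $p_g=q=1$, $K^2=7-6/d$ and a genus 2 Albanese fibration with $H_f\cong(\Z/d)^2$.
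\end{pro}
\begin{proof}
The commutator subgroup of $SL_2(\Z)$ is freely generated by
$$g_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Its modular curve has genus one and a single cusp, of width 6. The commutator of $g_1$ and $g_2$ has trace $-2$. So the associated elliptic surface has exactly one singular fibre, of type $I_6^*$.

Pull it back to the \'etale double cover $B'=\C/\langle\alpha,\beta\rangle$, where $\alpha,\beta$ correspond to $g_1^2,g_2$. Then make a quadratic twist ramified at the two cusps, which we place at $0$ and $\alpha/2$. We get $\cE\to B'$ with two fibres of type $I_6$ and $\chi(\cO_\cE)=1$. The local system $\cE[6]$ extends to $B'$, with monodromy $M_\alpha=\pm g_1^2$, $M_\beta=\pm g_2$ modulo 6.

Modulo 3, $M_\alpha$ is scalar and $M_\beta$ has trace zero. Modulo 2, both lie in the subgroup of order 3. Define $\psi\in GL_2(\Z/6)$ by
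$$\psi=1-M_\beta\pmod3,\qquad \psi=M_\beta^2\pmod2 .$$
Then $\psi$ commutes with $M_\alpha$, and $\psi^2=M_\beta$, $\det\psi=-1$. So the monodromy extends to the lattice $\langle\alpha,\beta/2\rangle$ by $\beta/2\mapsto\psi$.

Let $\iota$ be the translation of $B'$ by $\beta/2$. We have obtained an isomorphism $\psi:\cE[d]\to\iota^*\cE[d]$ which inverts the Weil pairing and satisfies $\iota^*\psi\circ\psi=\mathrm{id}$. The singular fibres of $\cE$ and $\iota^*\cE$ lie over disjoint sets. Lemma \ref{glue} gives a fibration over $B'$ with $\chi_f=2$ and $H_f\cong(\Z/d)^2$.

Exchanging the factors of $\cE\times_{B'}\iota^*\cE$ is an involution over $\iota$ which preserves the graph of $\psi$. So the fibration descends to the elliptic curve $B=B'/\iota$, where $\chi_f=1$ and $K_f^2=7-6/d$. Since $H_f$ is finite, $q=1$. Hence $p_g=1$ and the fibration is the Albanese map. All rational curves lie in fibres, so the surface is minimal. It is of general type because $K^2>0$.
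\end{proof}

\begin{proof}[Proof of Theorem \ref{pg1}(iii)]
Take a general surface in this component. By \cite{Ling} Sections 4 and 5, $V$ is indecomposable and the singular fibres of the associated conic bundle are pairs of distinct lines. The branch curve is the disjoint union of four sections and a bisection. So $f$ is semistable, and a non-separating node appears only when the two Weierstrass points on the bisection collide.

Thus all non-separating vanishing cycles have the same class modulo 2. By Lemma \ref{vanishing}, $H_f/2H_f\cong(\Z/2)^3$. Since $|H_f|\le9$, we get $H_f\cong(\Z/2)^3$.
\end{proof}

\section{$\mathcal M_{1,1}^{4,2}$ and $\mathcal M_{1,1}^{5,2}$ have components of the expected dimension}
In this section we prove Theorem \ref{pg1}(ii). We identify two isomorphic fibres of one of Xiao's pencils, and then smooth the resulting nodal base.

Fix a row of the following table, and put $E=\C/\Z[\beta]$.
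$$\begin{array}{c|c|c|c}
d&N&\beta&G_0\subset E\\ \hline
2&1&\sqrt{-3}&0\\
2&2&\sqrt{-2}&\ker\sqrt{-2}\\
2&3&(1+\sqrt{-3})/2&\ker\sqrt{-3}\\ \hline
3&1&(1+\sqrt{-31})/2&0\\
3&2&1+\sqrt{-6}&E[2]\cap\ker\sqrt{-6}\\
3&3&\sqrt{-6}&E[3]\cap\ker\sqrt{-6}\\
3&4&(1+\sqrt{-19})/2&E[2]\\
3&5&(1+\sqrt{-15})/2&E[5]\cap\ker\sqrt{-15}\\
3&7&(1+\sqrt{-7})/2&\ker\sqrt{-7}
\end{array}$$
In each row $N=d^2-|\beta|^2=|G_0|$. Define $\varphi\in\operatorname{Aut}(G_0)$ by $\varphi=\mathrm{id}$ if $N=d$, and by $\varphi=d^{-1}\bar\beta$ otherwise. Then $dx=\beta\varphi(x)$ and $\bar\beta x=d\varphi(x)$ for $x\in G_0$.

So the graph of $\varphi$ lies in the kernel of the polarization
$\left(\begin{smallmatrix}d&-\beta\\-\bar\beta&d\end{smallmatrix}\right)$
of $E\times E$, a group of order $N^2$. The graph is isotropic, being either cyclic or the 2-torsion of $(\Z/4)^2$. Hence $J_0=(E\times E)/\mathrm{graph}(\varphi)$ is principally polarized. The maps $i_1(x)=(x,0)$ and $i_2(x)=(0,-x)$ embed $E$ in $J_0$ with degree $d$, and
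\begin{equation}\label{intersection}
i_1=i_2\circ\varphi\ \text{ on }G_0,\qquad i_1(E)\cap i_2(E)=i_1(G_0)=i_2(G_0).
\end{equation}
Let $e_j\in\Lie J_0$ be the image of $1\in\Lie E$ under $i_j$. Scale the Hermitian form $H$ of the polarization so that $H(e_j,e_j)=d$. Then $\{H(e_1,e_2),H(e_2,e_1)\}=\{\beta,\bar\beta\}$.

Let $\cE\to\PP^1$ be the Hesse pencil $\cE(3)$ if $d=3$. If $d=2$, let it be $y^2=x(x-q_1)(x-q_2)$, with $q_1,q_2$ general binary quadrics. In both cases $\chi(\cO_\cE)=1$, the $d$-torsion is constant, and there are $12/d$ singular fibres, all of type $I_d$. Apply Lemma \ref{glue} to $E\times\PP^1$ and $\cE$. We get a map $h:\PP^1\to\Mbar$, together with an embedding of $E$ of degree $d$ in every Jacobian of the family.

\begin{lemma}\label{distinct}
The pairs $(J_0,i_1)$ and $(J_0,i_2)$ occur in this family at two distinct points $t_1,t_2$.
\end{lemma}
\begin{proof}
Such a pair is determined by the complementary elliptic curve, with the level $d$ structure induced from $E[d]$. So both pairs occur. For $d=2$ each occurs twice, since $q_1/q_2$ is a general map of degree 2, and we are done.

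Let $d=3$ and suppose that $t_1=t_2$. Then the polarized surface $J_0$ has an automorphism $\gamma$ with $\gamma i_1=i_2$. It has finite order in $GL_2(\Q(\beta))$, and the only roots of unity in $\Q(\beta)$ are $\pm1$. So $\gamma\pm\gamma^{-1}=\tr\gamma$, where the sign is $\det\gamma$. Apply this to $e_1$ and pair with $e_1$. We find that $(\beta\pm\bar\beta)/3$ is an algebraic integer, equal to $\tr\gamma$ up to sign.

By the table, this happens only for $N=3$, with $\det\gamma=1$ and $\tr\gamma=0$. Then $\gamma^2=-1$. But in this case $\gamma$ fixes $i_1(G_0)\cong\Z/3$ pointwise by (\ref{intersection}), a contradiction.
\end{proof}

Let $B_0$ be the nodal curve obtained by identifying $t_1$ with $t_2$. Identifying both Jacobians with $J_0$ gives a map $h_0:B_0\to\Mbar$.

\begin{lemma}\label{unobstructed}
$H^1(B_0,h_0^*T_{\Mbar})=0$ and $\deg h_0^*T_{\Mbar}=12/d-3$.
\end{lemma}
\begin{proof}
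On $\PP^1$ we have $V^\vee=\Lie E\oplus\Lie\cE=\cO\oplus\cO(-1)$. In the coordinates recalled before Lemma \ref{glue}, $h^*T_{\Mbar}$ is obtained from $\Sym^2V^\vee$ by allowing simple poles along $\Delta$ in the summand $(\Lie\cE)^2$. Thus
$$h^*T_{\Mbar}=\cO\oplus\cO(-1)\oplus\cO(12/d-2).$$
This has the stated degree and no $H^1$. It remains to show that the differences $s(t_1)-s(t_2)$ of its global sections span $\Sym^2\Lie J_0$.

The first summand gives $e_1^2-e_2^2$. The third gives $e_1'^{\,2}$ and $e_2'^{\,2}$, where $e_j'$ spans the orthogonal complement of $e_j$. These last two vectors are independent. Both are killed by the linear form on $\Sym^2\Lie J_0$ with $x^2\mapsto H(x,e_1)H(x,e_2)$. On $e_1^2-e_2^2$ this form takes the value $\pm d(\beta-\bar\beta)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pg1}(ii)]
The stack $\Mbar$ is smooth, and stable maps to it form an algebraic stack \cite{AV}. By Lemma \ref{unobstructed}, $h_0$ extends over a smoothing of $B_0$. We obtain a nearby map $h_1:B\to\Mbar$ from a smooth elliptic curve, with $H^1(h_1^*T_{\Mbar})=0$. Let $f:S\to B$ be the corresponding semistable fibration. Degrees are constant in the family, so $\chi_f=1$ and $K_S^2=7-6/d$. This is $4$ for $d=2$ and $5$ for $d=3$.

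Topologically, $B$ is $\PP^1$ with two small discs around $t_1,t_2$ replaced by a tube. Over the tube the Jacobians form a trivial bundle of real tori with fibre $J_0$. Use the intersection form to identify the characters of $H_1(F,\Z)$ with the points of the Jacobian. By Lemma \ref{vanishing}, the dual of $H_f$ is the largest locally constant family of subgroups which annihilates the vanishing cycles.

By Lemma \ref{glue}, the vanishing cycles over the spherical part span $H_1(\cE_t,\Z)$, whose annihilator is $E$. So over this part our family is a constant subgroup $G_1\subset E$. It extends across the tube exactly when $i_1(G_1)=i_2(G_1)$. By (\ref{intersection}), the largest such subgroup is $G_0$. Hence $H_f\cong G_0$. As in Proposition \ref{extremal}, $S$ is minimal of general type with $p_g=q=1$, and $f$ is its Albanese map.

The Albanese fibration deforms with $S$, and stability of the fibres of the canonical model is an open condition. So the surfaces near $S$ correspond to the pairs near $(B,h_1)$. The curve $B$ has one modulus and a one-dimensional group of automorphisms. Hence these pairs have a smooth deformation space of dimension
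$$h^0(h_1^*T_{\Mbar})=12/d-3=11-2K_S^2 .$$
This proves (ii).
\end{proof}

For an Albanese fibration over an elliptic curve, $H_f$ depends only on $\pi_1(S)$. For $K^2=5$ we have found the orders $1,2,3,4,5,7,8,9$. They lie on different connected components, which proves the last assertion of Theorem \ref{pg1}.

\end{document}
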